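\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,times,geometry,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=(\roman*)}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exam}[theo]{Example}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\rr}{\mathfrak{r}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\tr}{\mathrm{t}}
\newcommand{\Hom}{\mathrm{Hom}}
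\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Reg}{\mathrm{Reg}}

\title[Units in almost all abelian and dihedral extensions]{The Galois structure of units in almost all abelian and dihedral extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Galois module structure of the units of a typical abelian extension. For every number field $k$ and every finite abelian group $G$, the unit lattice of $100\%$ of the $G$-extensions of $k$, ordered by conductor, is a module over the maximal order of $\Q[G]$. In a special case of Grunwald--Wang type we obtain this up to index $2$. We prove a similar splitting for non-abelian extensions, and show that local Minkowski units have Dirichlet density zero among nilpotent extensions, outside one trivial case. We also determine the genus of the unit lattice for almost all totally real $S_3$-fields, and for almost all real dihedral fields of degree $2p$ containing a given quadratic field $F\not\subset\Q(\mu_p)$.
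\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K/k$ be a finite Galois extension of number fields with group $G=G_{K/k}$. We write $U_K$ for the unit group of $K$, $\mu_K$ for its torsion subgroup, $E_K=U_K/\mu_K$ for the unit lattice and $r_K$ for its rank. If no infinite place ramifies in $K/k$, the Dirichlet--Herbrand theorem gives
\[
\Q\otimes E_K\cong \Q[G]/(\tr_G)\oplus\Q[G]^{r_k},\qquad \tr_G=\sum_{g\in G}g .
\]
The basic problem of the subject is to identify $E_K$ among the lattices in this representation. Its local form, which asks for $\EE_K=\Z_p\otimes E_K$, has content only at the primes $p$ dividing $|G|$. Most work has been devoted to the isomorphism
\begin{equation}\label{M}\tag{M}
\EE_K\cong\Z_p[G]/(\tr_G)\oplus\Z_p[G]^{r_k},
\end{equation}
which for $r_k=0$ says that $K$ has a \emph{local Minkowski unit} at $p$.

Criteria for \eqref{M} were given by Burns \cite{Burns} for abelian groups, and recently by Lee and Lim \cite{LL} for the product of a cyclic $p$-group and a group of order prime to $p$. For a few groups the possible lattices have been listed, notably for biquadratic fields \cite{Kubota,MU} and for dihedral fields of degree $2p$ \cite{HK,Moser}. No short list can be expected in general: Kataoka and Ozaki \cite{KO} showed that for a $p$-group every lattice allowed by the Dirichlet--Herbrand theorem occurs, up to free summands, over a suitable base field.

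This leaves open which lattice one should expect to find. The density results in the literature concern the negative Pell equation \cite{KPPell} and special families of biquadratic fields \cite{CM}. The heuristics of Bartel and Lenstra \cite{BL}, which model units and class groups together, are made away from the primes dividing $|G|$.

\vskip 7pt

We answer this question for abelian groups over an arbitrary base field, at all primes simultaneously. We say that an abelian extension $K/k$ has \emph{split units} if
\begin{equation}\label{S}\tag{S}
N_{F'/F}(E_{F'})=E_F^{[F':F]}\qquad\text{whenever } k\subseteq F\subseteq F'\subseteq K .
\end{equation}
Thus every norm group is as small as it can be, whereas \eqref{M} makes every norm map surjective at $p$. Under \eqref{S}, the lattice $E_K$ is the direct sum of the relative unit lattices of the cyclic subextensions, in the sense of Leopoldt \cite{Leopoldt}. It is then a module over the maximal order $\MM_G$ of $\Q[G]$, so $\EE_K$ is determined by its character for every $p$ (Lemma~\ref{lem-split}).

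A \emph{$G$-extension} of $k$ is a continuous surjection $\varphi:G_k\to G$ from the absolute Galois group, and $K$ always denotes the field that it cuts out. Let $R(K)$ be the norm of the product of the primes of $k$ that ramify in $K$. For abelian $G$ this agrees with the norm of the conductor up to a bounded factor. We call a pair $(k,n)$ \emph{special} if $k(\mu_{2^a})/k$ is not cyclic, where $2^a$ is the $2$-part of $n$. This requires $8\mid n$ and $\sqrt{-1}\notin k$.

\begin{introthm}\label{thmA}
Let $k$ be a number field and $G\neq1$ a finite abelian group of exponent $n$. Put $b=\sum_{g\ne1}[k(\mu_{\mathrm{ord}(g)}):k]^{-1}$. There is $\delta>0$ such that all but $O(X(\log X)^{b-1-\delta})$ of the $G$-extensions of $k$ with $R(K)\le X$ have the following properties.
\begin{enumerate}
\item If $(k,n)$ is not special, or if $K$ has a prime above $2$ of odd absolute ramification index, then $K/k$ has split units.
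\item In every case, $E_K$ has index at most $2$ in an $\MM_G$-lattice.
\end{enumerate}
\end{introthm}

\noindent The number of $G$-extensions with $R(K)\le X$ has order $X(\log X)^{b-1}$, also when the infinite places are required to be unramified \cite{Wood}. So the theorem applies to $100\%$ of them. For these extensions, (i) also removes the unit index from every Brauer--Kuroda class number relation (Corollary~\ref{cor-BK}).

\vskip 7pt

Theorem~\ref{thmA} is a case of a result that allows non-abelian groups. The hypothesis below holds when $A$ is central, as for the groups of \cite{LL}, and when $A$ is cyclic and normal. The quotient $G/A$ is arbitrary.

\begin{introthm}\label{thmB}
Let $G$ be a finite group and $A\ne1$ an abelian subgroup all of whose subgroups are normal in $G$. Fix a $G$-extension $\varphi_0$ of $k$, and let $k'$ be the fixed field of $A$. Order the $G$-extensions congruent to $\varphi_0$ modulo $A$ by $R(K)$. Then the conclusions of Theorem~\ref{thmA} hold for the $A$-extension $K/k'$, outside a proportion $O((\log X)^{-\delta})$ of them.
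\end{introthm}

We next allow the quotient to vary as well, and find that Minkowski units are rare for all nilpotent groups. The case $|G|=p$, $r_k=0$ has to be excluded, since \eqref{M} then always holds.

\begin{introthm}\label{thmC}
Let $G$ be a finite nilpotent group and $p$ a prime dividing $|G|$. Assume that $|G|>p$ or $r_k>0$. Among the $G$-extensions of $k$ unramified at the infinite places, those satisfying \eqref{M} at $p$ have
\begin{enumerate}
\item Dirichlet density zero with respect to $R(K)$;
\item natural density zero with respect to $R(K)$, if $G$ is abelian;
\item natural density zero with respect to the discriminant, if $p$ is the least prime factor of $|G|$ and every element of order $p$ is central.
\end{enumerate}
\end{introthm}

For a non-abelian group, splitting does not in general determine the lattice, because an irreducible representation can contain non-isomorphic $\Z_p[G]$-lattices. We settle the remaining choice for the dihedral group $G=P\rtimes\langle\tau\rangle$ of order $2p$. Let $\Z^-$ be the sign representation of $G$, and put $I=\ker(\Z[G/\langle\tau\rangle]\to\Z)$.

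\begin{introthm}\label{thmD}
Let $p$ be an odd prime. Order by $R(K)$ either
\begin{itemize}
\item[(a)] the dihedral fields of degree $2p$ containing a given real quadratic field $F\not\subset\Q(\mu_p)$, or
\item[(b)] for $p=3$, all totally real $S_3$-fields.
\end{itemize}
Then there is $\delta>0$ such that, outside a proportion $O((\log X)^{-\delta})$ of these fields, $E_K$ lies in the genus of $\Z^-\oplus I\oplus I$ and $h_K=h_Fh_L^2$. Here $F=K^P$ and $L=K^{\langle\tau\rangle}$.
\end{introthm}

The proof of Theorems~\ref{thmA}--\ref{thmC} starts from the obstruction familiar from the negative Pell equation: a unit of $F$ that is a norm from $F'$ is a power residue at the primes ramified in $F'/F$. The difficulty is that $F$ varies with $K$, and that we know neither its units nor its class group. We use only that $U_F/U_F^p$ has bounded order. The Chebotarev theorem of Lemke Oliver and Smith \cite{LOS} supplies, for most $F$, many small primes at which a given unit is a non-residue, and a sieve shows that one of them almost always ramifies. Theorem~\ref{thmD} needs a further idea, since there we must exclude an unbounded number of possible norms. We reduce their number by applying the reciprocity law together with one large ramified prime.

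We give examples in \S\ref{sec-ex}. They show that a power of $\log X$ is the right kind of saving and that the ordering matters. We do not know whether the index $2$ in Theorem~\ref{thmA} (ii) is needed for a positive proportion of fields.

\bigskip

Throughout, $e_B=\tr_B/|B|$ for a subgroup $B$. We write $\rr(\cdot)$ for the product of the primes of $k$ ramified in a field, a homomorphism or a character, and $R(\cdot)$ for its norm. The number of prime factors of an ideal $\dd$ is $\omega(\dd)$. Implied constants may depend on the data fixed in each statement, but never on $X$ or on the varying field.

\section{Preliminaries}

\subsection{Extensions with split units}

For a cyclic extension $L/k$, let $E_L^*$ be the group of elements of $E_L$ whose norm to every proper subextension is trivial. In particular $E_k^*=E_k$.

\begin{lemm}\label{lem-split}
Let $K/k$ be an abelian extension with group $G$ and split units. Then
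\[
E_K=\bigoplus_L E_L^*,
\]
where $L/k$ runs over the cyclic subextensions, and $E_K$ is an $\MM_G$-lattice. If no infinite place ramifies, then $E_K$ lies in the genus of $(1-e_G)\MM_G\oplus\MM_G^{r_k}$.
\end{lemm}

\begin{proof}
Condition \eqref{S} gives $e_BE_K=E_{K^B}$ inside $\Q\otimes E_K$ for every subgroup $B$. The primitive idempotents of $\Q[G]$ are the elements $\epsilon_B=e_B\prod_{C\supsetneq B}(1-e_C)$ with $G/B$ cyclic. They therefore preserve $E_K$, and $\epsilon_BE_K=E_L^*$ for $L=K^B$. Since $\epsilon_B\Z[G]\cong\Z[\zeta_{[G:B]}]$, we have $\MM_G=\bigoplus_B\epsilon_B\Z[G]$. Finally, $\Z_p\otimes\MM_G$ is a product of discrete valuation rings, so its lattices are determined by their characters.
\end{proof}

\begin{coro}\label{cor-BK}
Suppose that $K/k$ has split units and is unramified at the infinite places. Let $n_F$ be integers, indexed by the intermediate fields, with $\sum_Fn_F\,\Q[G_{F/k}]=0$ in the representation ring of $G$. Then
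\[
\prod_F\big(h_F/|\mu_F|\big)^{n_F}=\prod_F[F:k]^{\,n_F(1-r_F)/2}.
\]
\end{coro}

\begin{proof}
Give $E_K$ the Euclidean norm of its logarithmic embedding, divided by $|G|^{1/2}$. The covolume of $E_F$ is then $(r_k+1)^{1/2}[F:k]^{(1-r_F)/2}\Reg_F$. The sum $E_F=\bigoplus_{L\subseteq F}E_L^*$ is orthogonal, and the hypothesis says that $\sum_{F\supseteq L}n_F=0$ for every cyclic $L/k$, including $L=k$. Hence $\prod_F\Reg_F^{n_F}=\prod_F[F:k]^{n_F(r_F-1)/2}$. The class number formula gives $\prod_F(h_F\Reg_F/|\mu_F|)^{n_F}=1$.
\end{proof}

By transitivity of norms, it suffices to check \eqref{S} when $[F':F]$ is prime. The next lemma is the source of the special case. A similar condition at $2$ appears in \cite[\S5.2]{LL}.

\begin{lemm}\label{lem-kummer}
Let $m>1$ be a power of a prime $p$, and let $u\in U_F$ be a $p$-th power in $F(\mu_m)$. Assume that $F(\mu_m)/F$ is cyclic, or that $F$ has a prime above $2$ of odd absolute ramification index. Then $u\in\mu_FU_F^p$.
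\end{lemm}

\begin{proof}
We may assume that $u\notin F^{\times p}$. A $p$-th root of $u$ in $F(\mu_m)$ then generates a Galois extension of $F$ of degree $p$. So $\mu_p\subset F$ and $\mu_m\not\subset F$. Let $\zeta$ generate the $p$-part of $\mu_F$. If $F(\mu_m)/F$ is cyclic, its only subextension of degree $p$ is $F(\sqrt[p]{\zeta})$, and Kummer theory gives the claim.

Otherwise $p=2$, and the ramification hypothesis forces $F\cap\Q(\mu_m)=\Q$. Hence $u$ is $-1$, $2$ or $-2$ times a square. The last two cases are impossible, because $2$ has odd valuation at some prime of $F$.
\end{proof}

\subsection{The Chebotarev theorem for most fields}

For a Galois extension $M/k$ and a character $\chi$ of $G_{M/k}$, put $\chi(v)=\chi(\mathrm{Frob}_v)$ if $v$ is unramified in $M$, and $\chi(v)=0$ otherwise. Let $\Delta_M$ be the absolute value of the discriminant of $M$.

\begin{theo}[{\cite[Def.~1.8, Thm.~1.9]{LOS}}]\label{thm-LOS}
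Fix $k$, $d\ge2$ and $0<\eta<1$. There is $c>0$ such that, with $O(Q^{2\eta})$ exceptions satisfying $\Delta_M\le Q$ for each $Q\ge3$, every Galois extension $M/k$ with $1<[M:k]\le d$ has the following property. For every faithful irreducible character $\chi$ of $G_{M/k}$,
\[
\Big|\sum_{Nv\le t}\chi(v)\Big|\le t\,e^{-c\sqrt{\log t}}\qquad\text{for all } t\ge\max\{3,(\log\Delta_M)^{2+d/(2\eta)}\}.
\]
\end{theo}

\begin{prop}\label{prop-cheb}
Fix $k$, $d$, $0<\varepsilon<1$ and $\nu>0$. There is $c>0$ such that for every large $X$ there is a set $\DD$ of squarefree ideals of $k$ with
\[
\sum_{\dd\in\DD}N\dd^{-1/4}\ll(\log X)^{-\nu}
\]
and the following property. Let $M/k$ be Galois of degree at most $d$ with $R(M)\le X^2$. Let $\chi\ne1$ be an irreducible character of $G_{M/k}$ with $\rr(\chi)\notin\DD$. Then
\[
\sum_{Nv\le t}\chi(v)\ll t\,e^{-c\sqrt{\log t}}\qquad\text{for all } t\ge\exp((\log X)^\varepsilon).
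\]
\end{prop}

\begin{proof}
In degree at most $d$ we have $\Delta_M\ll R(M)^d$. So Theorem~\ref{thm-LOS} with $\eta=1/(16d)$ leaves $O(Q^{1/8})$ exceptional fields with $R(M)\le Q$. Let $\DD$ consist of the ideals $\rr(M)$ of the exceptional fields with $R(M)>(\log X)^{8\nu}$. Summation over dyadic ranges gives the first bound.

For the second, we may replace $M$ by the field cut out by $\chi$, since this changes the sum by $O(\log X)$. If this field is not exceptional, Theorem~\ref{thm-LOS} applies. If it is exceptional, then $\Delta_M$ is at most a fixed power of $\log t$. In that range the bound follows from the unconditional Chebotarev theorem \cite{LO}, because a real zero $\beta$ of $\zeta_M$ satisfies $1-\beta\gg\Delta_M^{-\varepsilon'}$ for every $\varepsilon'>0$, by \cite{Stark} and Siegel's theorem.
\end{proof}

\subsection{Primes that obstruct norms}\label{ss-witness}

Let $G$ be a finite group, and let $B'\subset B$ be normal subgroups with $[B:B']=p$ prime. Choose $g\in B\setminus B'$ of $p$-power order $m$. For a $G$-extension, put $F=K^B$ and $F'=K^{B'}$.

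\begin{defi}
The extension is \emph{defective} for $(B',B)$ if some $u\in N_{F'/F}(U_{F'})$ is not a $p$-th power in $F(\mu_m)$.
\end{defi}

Put $Z_1=\exp((\log X)^{1/3})$ and $Z_2=\exp((\log X)^{2/3})$. Take $\DD$ from Proposition~\ref{prop-cheb}, with $\varepsilon=1/3$ and with $d$ and $\nu$ large in terms of $k$ and $G$. We call a $G$-extension with $R(K)\le X$ \emph{regular} if no member of $\DD$ divides $|G|\,\rr(K)$.

Suppose that $u\in U_F$ is not a $p$-th power in $F(\mu_m)$. Let $M_u$ be obtained from $F(\mu_m)$ by adjoining the $p$-th roots of the conjugates of $u$ over $k$. Define
\[
\PP(F,u)=\{v:\ Z_1<Nv\le Z_2,\ v\text{ splits completely in }F(\mu_m)\text{ but not in }M_u\}.
\]
This set depends only on the class of $u$ modulo $U_F^p$. So each $F$ gives rise to $O(1)$ such sets.

\begin{lemm}\label{lem-witness}
\begin{enumerate}
\item If $u\in N_{F'/F}(U_{F'})$, then no prime of $\PP(F,u)$ ramifies in $F'$.
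\item If $K$ is regular, then $\sum_{v\in\PP(F,u)}1/Nv\ge\delta_0\log\log X-O(1)$, where $\delta_0=1/(6|G|^2)$.
\end{enumerate}
\end{lemm}

\begin{proof}
(i) Suppose that $v\in\PP(F,u)$ ramifies in $F'$. As $F'/k$ is Galois, every prime $w\mid v$ of $F$ is totally ramified in $F'/F$. The norm of a unit of $F'$ is therefore a $p$-th power modulo $w$, and hence in $F_w$, since $v\nmid p$. This applies to every conjugate of $u$. So $v$ splits completely in $M_u$, a contradiction.

(ii) The extension $M_u/k$ is Galois of bounded degree, and $\rr(M_u)$ divides $|G|\,\rr(K)$. Thus Proposition~\ref{prop-cheb} applies to all its non-trivial irreducible characters. By orthogonality and partial summation, the sum equals
\[
\frac13\Big(\frac1{[F(\mu_m):k]}-\frac1{[M_u:k]}\Big)\log\log X+O(1).
\]
It remains to note that $[F(\mu_m):k]\le|G|^2$ and $M_u\ne F(\mu_m)$.
\end{proof}

\section{Extensions with prescribed ramification}\label{sec-count}

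The results of this section are standard in nature; see \cite{Wood,AO} for asymptotic formulas. We include proofs of the forms that we need. Let $A$ be a finite $G_k$-module. For a prime $v\nmid|A|$ at which $A$ is unramified, put $\Omega_v=\Hom(I_v,A)^{G_v}$, where $I_v\subset G_v$ are the inertia and decomposition groups.

\begin{lemm}\label{lem-PT}
Let $T$ be a finite set of places. There is a finite set $S_0\supseteq T$ such that, for every finite $S\supseteq S_0$, restriction to inertia gives a surjection with finite kernel
\[
\{\theta\in H^1(k,A):\theta_v=0\text{ for }v\in T\}\longrightarrow\bigoplus_{v\notin S}\Omega_v .
\]
\end{lemm}

\begin{proof}
Let $S_1$ consist of $T$, the infinite places, the primes dividing $|A|$ and the primes at which $A$ ramifies. Let $A^*$ be the Cartier dual of $A$. The classes in $H^1(k,A^*)$ unramified outside $S_1$ form a finite group. For each of them that is locally non-zero at some place outside $T$, add one such place to $S_1$. Call the resulting set $S_0$. It suffices to prove surjectivity for $S=S_0$.

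Lift a given $x\in\bigoplus\Omega_v$ to a finitely supported family $\xi_v\in H^1(k_v,A)$ that vanishes on $S_0$. We seek a global class that agrees with $\xi$ on $T$, and agrees with it modulo unramified classes outside $S_0$. By Poitou--Tate duality \cite[(8.6.10)]{NSW}, one exists if $\xi$ is orthogonal to every class in $H^1(k,A^*)$ that vanishes on $S_0\setminus T$ and is unramified outside $S_0$. Such a class is unramified outside $S_1$. By the choice of $S_0$ it vanishes at every place outside $T$, so it is orthogonal to $\xi$. The kernel consists of classes unramified outside $S$, and is therefore finite.
\end{proof}

\begin{lemm}[cf.\ {\cite[Thm.~01]{HT}}]\label{lem-sieve}
Let $f$ be a multiplicative function supported on the squarefree ideals of $k$, with $0\le f(v)\le d$ for all primes $v$. For $Y\ge1$ we have
\[
\sum_{N\mathfrak a\le Y}f(\mathfrak a)\ll_{k,d}\frac{Y}{\log 2Y}\exp\Big(\sum_{Nv\le Y}\frac{f(v)}{Nv}\Big).
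\]
\end{lemm}

\begin{proof}
For squarefree $\mathfrak a$ we have $\log 2Y\le 2Y/N\mathfrak a+\sum_{v\mid\mathfrak a}\log Nv$. Multiply by $f(\mathfrak a)$ and sum. Chebyshev's estimate bounds the result by $O(Y\sum_{N\mathfrak a\le Y}f(\mathfrak a)/N\mathfrak a)$, and the last sum is at most $\prod_{Nv\le Y}(1+f(v)/Nv)$.
\end{proof}

Now let $G$ and $A$ be as in Theorem~\ref{thmB}. Fix a homomorphism $\varphi_0:G_k\to G$ that is surjective modulo $A$, and let $k'$ be the field cut out by $\varphi_0$ modulo $A$. Let $\FF(X)$ be the set of $G$-extensions $\varphi\equiv\varphi_0\pmod A$ with $R(\varphi)\le X$.

Conjugation makes $A$ a $G_k$-module, and the homomorphisms congruent to $\varphi_0$ are the maps $\theta\varphi_0$ with $\theta\in Z^1(G_k,A)$. Enlarge $S_0$ so that it contains the primes dividing $|G|\,\rr(\varphi_0)$. The \emph{type} of $\varphi$ is
\[
x=(\varphi|_{I_v})_v\in\bigoplus_{v\notin S_0}\Omega_v ,\qquad\text{and we put}\quad R(x)=\prod_{x_v\ne0}Nv .
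\]
Each type comes from $O(1)$ homomorphisms, and $R(x)\le R(\varphi)\ll R(x)$.

For a cyclic subgroup $C\subseteq A$, let $k_C$ be the field cut out by the module $\Hom(\mu_{|C|},C)$. It lies in $k'(\mu_{|C|})$, and its degree over $k$ divides $|\Aut(C)|$. The number of elements of $\Omega_v$ with image $C$ is $|\Aut(C)|$ if $v$ splits completely in $k_C$, and zero otherwise. For a subgroup $B\subseteq A$, put
\[
b(B)=\sum_{1\ne C\subseteq B,\ C\text{ cyclic}}\frac{|\Aut(C)|}{[k_C:k]},\qquad b=b(A).
\]
The integer $b(B)$ increases strictly with $B$, and Mertens' theorem in the fields $k_C$ gives
\begin{equation}\label{eq-mertens}
\sum_{Nv\le Y}\frac{\#\{0\ne x_v\in\Omega_v:\mathrm{im}\,x_v\subseteq B\}}{Nv}=b(B)\log\log 3Y+O(1).
\end{equation}
When $A=G$, the number $b$ is the one in Theorem~\ref{thmA}.

\begin{prop}\label{prop-count}
We have $|\FF(X)|\asymp X(\log X)^{b-1}$. This remains true if $\varphi|_{G_v}$ is required to be conjugate to $\varphi_0|_{G_v}$ for all $v\in T$.
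\end{prop}

\begin{proof}
The upper bound follows from Lemma~\ref{lem-sieve} and \eqref{eq-mertens}. For the lower bound, fix components $x_v$ at finitely many primes so that their images generate $A$. By Lemma~\ref{lem-PT}, every type with these components comes from a homomorphism with the required behavior on $T$, and this homomorphism is surjective. The series $\sum R(x)^{-s}$ over these types is the product of $\prod_{C\neq1}\zeta_{k_C}(s)^{|\Aut(C)|/[k_C:k]}$ and a function that is holomorphic for $\mathrm{Re}\,s>1/2$ and non-zero at $1$. Delange's Tauberian theorem gives the claim.
\end{proof}

\section{Proof of Theorems \ref{thmA} and \ref{thmB}}

We keep the notation of \S\ref{ss-witness} and \S\ref{sec-count}.

\begin{prop}\label{prop-main}
Let $B'\subset B$ be subgroups of $A$ with $[B:B']$ prime. Then $O(X(\log X)^{b-1-\delta_0})$ members of $\FF(X)$ are defective for $(B',B)$.
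\end{prop}

\begin{proof}
If $\dd$ divides $|G|\,\rr(\varphi)$, then the primes of $\dd$ outside $S_0$ lie in the support of the type of $\varphi$. Since $b\ge1$, Lemma~\ref{lem-sieve} bounds the number of irregular extensions by
\[
\ll\sum_{\dd\in\DD}|A|^{\omega(\dd)}\frac{X}{N\dd}(\log X)^{b-1}\ll X(\log X)^{b-2}.
\]

Now let $\varphi$ be regular and defective. Write its type as $y+z$, where $y$ consists of the components whose image is not contained in $B$. Put $b_2=b(B)\ge1$ and $b_1=b-b_2\ge0$.

The reduction of $\varphi$ modulo $B$ is determined by $y$ up to $O(1)$ possibilities. Indeed, two such reductions differ by a cocycle with values in $A/B$ that is unramified outside $S_0$. So $y$ leaves $O(1)$ choices for the field $F$, and $O(1)$ choices for the set $\PP=\PP(F,u)$ attached to a unit $u$ that makes $\varphi$ defective.

Fix $y$ and $\PP$, and put $Y=X/R(y)$. A prime $v\in\PP$ splits completely in $k'(\mu_m)$, so $\Omega_v$ has an element with image $\langle g\rangle$. This element cannot be $z_v$, because Lemma~\ref{lem-witness} (i) gives $\mathrm{im}\,z_v\subseteq B'$. If $Y\ge Z_2$, then Lemma~\ref{lem-sieve}, \eqref{eq-mertens} and Lemma~\ref{lem-witness} (ii) bound the number of choices for $z$ by
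\[
\ll Y(\log Y)^{b_2-1}\exp\Big(-\sum_{v\in\PP}\frac1{Nv}\Big)\ll\frac{X}{R(y)}(\log X)^{b_2-1-\delta_0}.
\]
As $\sum_{R(y)\le X}1/R(y)\ll(\log X)^{b_1}$, these $y$ contribute an acceptable amount.

If $Y<Z_2$, we use the bound $O(Y(\log X)^{b_2-1})$ for the number of $z$. There are $O(t(\log 2t)^{b_1-1})$ choices of $y$ with $R(y)\le t$, so
\[
\sum_{X/Z_2<R(y)\le X}\frac1{R(y)}\ll(\log X)^{b_1-1}\log Z_2=(\log X)^{b_1-1/3}.
\]
These $y$ contribute $O(X(\log X)^{b-4/3})$.
\end{proof}

\begin{theo}[Theorems \ref{thmA} and \ref{thmB}]\label{thm-AB}
Let $n$ be the exponent of $A$ and let $\delta=1/(24|G|^2)$. All but $O(X(\log X)^{b-1-\delta})$ members of $\FF(X)$ satisfy the following.
\begin{enumerate}
\item If $(k',n)$ is not special, or if $K$ has a prime above $2$ of odd absolute ramification index, then $K/k'$ has split units.
\item The lattice $E_K$ has index at most $2$ in an $\MM_A$-lattice.
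\end{enumerate}
\end{theo}

\begin{proof}
(i) Discard the extensions that are defective for some pair of subgroups of $A$. For the others, Lemma~\ref{lem-kummer} gives $N_{F'/F}(U_{F'})\subseteq\mu_FU_F^p$ for every step $F'/F$ of prime degree $p$ in $K/k'$. This proves \eqref{S}.

(ii) By (i) and Lemma~\ref{lem-split}, we may assume that $(k',n)$ is special, so that $\sqrt{-1}\notin k'$. If $\sqrt{-1}\in K$, then all components of the type have image in one subgroup of index $2$ in $A$. This happens for $O(X(\log X)^{b-2})$ extensions.

In the remaining cases $\widetilde K=K(\sqrt{-1})$ is a $(G\times\Z/2\Z)$-extension of $k$ with $R(\widetilde K)\ll X$. These extensions are all congruent modulo $A$, and the fixed field of $A$ is $k'(\sqrt{-1})$. The pair $(k'(\sqrt{-1}),n)$ is not special, and $b$ is unchanged. So (i) shows that $E_{\widetilde K}$ is an $\MM_A$-lattice, with an acceptable number of exceptions. The group $\Gamma=G_{\widetilde K/K}$ commutes with $A$, so $E_{\widetilde K}^{\Gamma}$ is also an $\MM_A$-lattice. Finally, $E_{\widetilde K}^{\Gamma}/E_K$ embeds in $H^1(\Gamma,\mu_{\widetilde K})$, which is cyclic and killed by $2$.
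\end{proof}

For the groups considered in \cite{LL}, this gives the whole Krull--Schmidt decomposition.

\begin{coro}
Let $G=H\times P$, where $P\neq1$ is an abelian $p$-group with $p$ odd and $p\nmid|H|$. Put $\Lambda=\Z_p[H]\otimes\MM_P$. Fix an $H$-extension of $k$ unramified at the infinite places. Then $100\%$ of the $G$-extensions that lift it and are unramified at the infinite places satisfy
\[
\EE_K\cong(1-e_G)\Lambda\oplus\Lambda^{r_k}.
\]
\end{coro}

\begin{proof}
By Theorem~\ref{thm-AB} with $A=P$ and Proposition~\ref{prop-count}, the module $\EE_K$ is almost always a $\Lambda$-lattice. The ring $\Z_p[H]$ is a product of matrix rings over unramified extensions of $\Z_p$. Hence $\Lambda$ is a product of matrix rings over discrete valuation rings, and its lattices are determined by their characters.
\end{proof}

\section{Minkowski units in nilpotent extensions}\label{sec-nil}

Let $G\ne1$ be nilpotent, and let $\FF$ be the set of $G$-extensions of $k$ unramified at the infinite places. It is non-empty by \cite[(9.6.7)]{NSW}. A subset $\FF'$ has \emph{Dirichlet density zero} if
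\[
\sum_{\varphi\in\FF'}R(\varphi)^{-s}=o(D(s))\quad\text{as }s\to1^+,\qquad\text{where } D(s)=\sum_{\varphi\in\FF}R(\varphi)^{-s}.
\]

The characters $G_k\to\Z/p\Z$ unramified outside a finite set $S$ of primes form a space of dimension at most $|S|+O(1)$. By induction along a central series, there is $c_0$ such that at most $c_0^{|S|+1}$ homomorphisms from $G_k$ to any subquotient of $G$ are unramified outside $S$. Consequently, for squarefree $\dd$ and $1<s\le2$,
\begin{equation}\label{eq-nil}
\sum_{\varphi\in\FF,\ \dd\,\mid\,|G|\rr(\varphi)}R(\varphi)^{-s}\ll c_0^{\omega(\dd)}N\dd^{-1}(s-1)^{-c_0}.
\end{equation}

\begin{prop}\label{prop-nil}
Let $B'\subset B$ be central subgroups of $G$ with $[B:B']$ prime. The members of $\FF$ that are defective for $(B',B)$ have Dirichlet density zero.
\end{prop}

\begin{proof}
Define $X$ by $s=1+(\log X)^{-2/3}$. The extensions with $R(\varphi)>X$ contribute at most $X^{-(s-1)/2}D(\frac{s+1}2)$ to $D(s)$, which is $o(1)$ by \eqref{eq-nil}. The irregular ones also contribute $o(1)$, provided that $\nu>c_0$. Since $D(s)\gg1$, we may ignore both.

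Fix a regular $\varphi_1\in\FF$. Let $\mathcal C$ be the set of homomorphisms $\varphi\equiv\varphi_1\pmod B$ unramified at the infinite places. Their reductions modulo $B$ all cut out the same field $F$. Take $S_0$ from Lemma~\ref{lem-PT} for the trivial module $B$, with $T$ the set of infinite places. Give each $\varphi\in\mathcal C$ a probability proportional to $\prod Nv^{-s}$, the product being over its ramified primes outside $S_0$. This product is $R(\varphi)^{-s}$ up to a bounded factor. It is enough to show that $\varphi$ is surjective and not defective with probability $1-o(1)$, uniformly in $\mathcal C$.

Let $S$ consist of $S_0$ and the primes ramified in $F$. The set $\mathcal C$ is a torsor under the characters $G_k\to B$ that are trivial on $T$. By Lemma~\ref{lem-PT}, the map $\varphi\mapsto(x_v)=(\varphi|_{I_v})$ from $\mathcal C$ to $\bigoplus_{v\notin S}\Omega_v$ is surjective, and its fibers have the same finite size. Hence the $x_v$ are independent random variables. For $Nv\le Z_2$, each non-zero value of $x_v$ has probability at least $Nv^{-s}/|G|\ge1/(e|G|Nv)$.

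If $\varphi$ is surjective and defective, then $\mathrm{im}\,x_v\subseteq B'$ for all $v$ in one of the $O(1)$ sets $\PP(F,u)$. If $\varphi$ is not surjective, then all the $x_v$ have image in one proper subgroup of $B$. In this second case we consider the primes with $Z_1<Nv\le Z_2$ that split completely in $F(\mu_{|G|})$. In both cases at least one non-zero value of $x_v$ is excluded at each prime considered. As $\varphi_1$ is regular, the sum of $1/Nv$ over these primes is at least $\delta_0\log\log X-O(1)$, by Lemma~\ref{lem-witness} (ii) and its proof. The total probability is therefore $O((\log X)^{-\delta_0/(e|G|)})$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thmC}}]
Let $B$ be a central subgroup of order $p$. If $K$ is not defective for $(1,B)$, then Lemma~\ref{lem-kummer} with $m=p$ shows that $\tr_B$ annihilates $E_K/E_K^p$. But $\tr_B$ does not annihilate $\F_p[G]$, and it annihilates $\F_p[G]/(\tr_G)$ only if $B=G$. So every extension satisfying \eqref{M} is defective. Claim (i) now follows from Proposition~\ref{prop-nil}, and claim (ii) from Propositions~\ref{prop-count} and~\ref{prop-main}.

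For (iii) we sum over quotients, in the manner of \cite{KPMalle}. Let $A=\{g:g^p=1\}$, a central subgroup, and let $b=b(A)$ for the trivial action. Put $\mathrm{Ht}(\varphi)=\Delta_K^{1/a}$ with $a=|G|(1-1/p)$, and let $\psi$ be the reduction of $\varphi$ modulo $A$. A prime $v\nmid|G|$ with ramification index $e_v$ contributes $Nv^{|G|(1-1/e_v)}$ to $\Delta_K$. If $v$ ramifies in $\psi$, then $e_v>p$; otherwise $e_v\in\{1,p\}$. Thus $\mathrm{Ht}(\varphi)\gg R(\psi)^\eta R(\varphi)$ for some $\eta>0$, and $\mathrm{Ht}(\varphi)\asymp R(\varphi)$ when $\psi$ is fixed.

By Lemma~\ref{lem-sieve}, the number of lifts of $\psi$ with $\mathrm{Ht}(\varphi)\le X$ is
\[
\ll c_0^{\omega(\rr(\psi))}R(\psi)^{-1-\eta}X(\log X)^{b-1}.
\]
So the $\psi$ with $R(\psi)>Q$ contribute $O(Q^{-\eta/2}X(\log X)^{b-1})$ extensions. Each of the finitely many other $\psi$ has $o(X(\log X)^{b-1})$ defective lifts, by Proposition~\ref{prop-main}. The whole family has $\gg X(\log X)^{b-1}$ members, by Proposition~\ref{prop-count}. We conclude by letting $X$, and then $Q$, tend to infinity.
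\end{proof}

\begin{rema}
If $K$ is not defective for $(1,B)$, then $\tr_B$ has rank at most one on $U_K/U_K^p$. When $|G|>p$, this module therefore has no free $\F_p[G]$-summand. So Theorem~\ref{thmC} also holds, for $|G|>p$, for the Minkowski units of \cite{HMR}.
\end{rema}

\section{Galois structure of units in dihedral fields}

Let $p$ be an odd prime, and let $K$ be a totally real field with dihedral group $G=P\rtimes\langle\tau\rangle$ over $\Q$, where $P=\langle\sigma\rangle$ has order $p$. Put $F=K^P$ and $L=K^{\langle\tau\rangle}$.

\subsection{A criterion in terms of norms}

Let $\Sigma$ be the set of primes $\ell\ne p$ that split in $F$ and ramify in $K$. Let $V$ be the group of classes $\alpha\in F^\times/F^{\times p}$ with $\tau\alpha=\alpha^{-1}$ whose valuation is divisible by $p$ at every prime not above $\Sigma\cup\{p\}$. Note that $V$ contains $U_F/U_F^p$.

\begin{prop}\label{prop-dih}
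Assume that no non-trivial class in $V$ is a norm from $K$. Then $E_K$ lies in the genus of $\Z^-\oplus I^2$, and $h_K=h_Fh_L^2$.
\end{prop}

\begin{proof}
The hypothesis gives $N_{K/F}(U_K)=U_F^p$. Hence $E_K=E_F\oplus E^*$, where $E_F\cong\Z^-$ and $E^*$ is a $\Z[\zeta_p]$-lattice of rank $2$ on which $\tau$ acts semilinearly.

By Hilbert's theorem 90, the group $H^1(P,E^*)=H^1(P,U_K)$ is the group of $P$-invariant principal ideals $(\beta)$ of $K$, modulo the principal ideals of $F$. The norm of $\beta$ defines a $\tau$-equivariant map from this group to $F^\times/F^{\times p}$. The map is injective, because $(\beta)^p=(N_{K/F}\beta)$. The classes in its image have valuation divisible by $p$ at the primes unramified in $K/F$. A class inverted by $\tau$ also has valuation divisible by $p$ at every prime fixed by $\tau$. So the minus part of the image lies in $V$ and is trivial. Thus $\tau$ acts trivially on $H^1(P,E^*)$.

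Since $p$ is odd, a basis of $\tau$-eigenvectors of $E^*/(\sigma-1)E^*$ lifts to a $\Z_p[\zeta_p]$-basis of $\Z_p\otimes E^*$ consisting of $\tau$-eigenvectors. Hence $\Z_p\otimes E^*$ is a sum of two $G$-lattices of rank one over $\Z_p[\zeta_p]$, and there are at most two such lattices up to isomorphism. Now $H^1(P,I)\cong\widehat H^0(P,\Z)$ has order $p$ and is fixed by $\tau$, while $H^1(P,I\otimes\Z^-)$ is inverted by $\tau$. It follows that $\Z_p\otimes E^*\cong\Z_p\otimes I^2$.

For a prime $q\ne p$, the ring $\Z_q\otimes\Z[\zeta_p]$ is \'etale over its $\tau$-invariants. By Galois descent, the lattice $\Z_q\otimes E^*\cong(1-e_P)(\Z_q\otimes U_K)$ is determined by its character, and is generated over this ring by its $\tau$-invariants. This proves the first claim.

Since $1,\zeta_p$ is a basis of $\Z[\zeta_p]$ over its real subring, we also see that the index $[U_K:U_FU_LU_{\sigma L}]$ is a power of $p$. Identify $I$ with $(1-\zeta_p)\Z[\zeta_p]$, with $\tau$ acting by complex conjugation. Then $I^\tau+\sigma I^\tau=(1-\zeta_p)^2\Z[\zeta_p]$, so the index is $p^2$. The second claim now follows from the formula $h_K=p^{-2}[U_K:U_FU_LU_{\sigma L}]\,h_Fh_L^2$ of \cite{HK,Moser}.
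\end{proof}

\subsection{Proof of Theorem \ref{thmD}}

Put $\mathcal N=X$ in case (a) and $\mathcal N=X\log X$ in case (b). The family has $\gg\mathcal N$ members with $R(K)\le X$. In case (a) this is Proposition~\ref{prop-count} with $A=P$ and $\varphi_0$ of image $\langle\tau\rangle$, for which $b=1$. In case (b) it follows from the theorem of Shankar and Thorne \cite{ST} that the number of totally real cubic fields whose discriminant has radical at most $X$ is asymptotic to a positive multiple of $X\log X$; only $O(X)$ of them are cyclic. It remains to prove the following.

\begin{prop}
For some $\delta>0$, the hypothesis of Proposition~\ref{prop-dih} fails for only $O(\mathcal N(\log X)^{-\delta})$ members of the family with $R(K)\le X$.
\end{prop}

\begin{proof}
Put $h_p(F)=|Cl_F[p]|$, $Y_F=4X/\Delta_F$ and $\lambda=\log\log X$. Only fields $F$ with $Y_F\ge1$ occur. For each fixed $\kappa>-1$ we have
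\begin{equation}\label{eq-DH}
\sum_Fh_p(F)\,Y_F(\log 2Y_F)^\kappa\ll\mathcal N(\log X)^\kappa .
\end{equation}
This is clear in case (a). In case (b) it follows by dyadic summation from the bound $\sum_{\Delta_F\le t}h_3(F)\ll t$ of Davenport and Heilbronn \cite{DH}.

The extension $K/F$ corresponds to an id\`ele class character $\theta$ of $F$ with values in $\Z/p\Z$ and $\theta\circ\tau=-\theta$. If $\theta$ ramifies above a prime $\ell\ne p$, then either $\ell$ splits in $F$ and $\ell\equiv1\pmod p$, or $\ell$ is inert and $\ell\equiv-1\pmod p$. In this proof, \emph{split} and \emph{inert} primes are understood to satisfy these congruences. For each such $\ell$, fix a prime of $F$ above it, and let $\Omega_\ell\cong\Z/p\Z$ be the group of $\Z/p\Z$-valued characters of its local units.

Let $y=(y_\ell)$ and $z=(z_\ell)$ be the restrictions of $\theta$ at the split and the inert primes. Let $n(y)$ and $n(z)$ be the sizes of their supports. Then $R(y)R(z)\le Y_F$, and each triple $(F,y,z)$ comes from $O(h_p(F))$ fields $K$. The support of $y$ is $\Sigma$. So $V$ depends only on $(F,y)$, and $|V|\ll h_p(F)\,p^{n(y)}$.

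\vskip 5pt
\noindent\textbf{Step 1: equidistribution.}
Let $\varepsilon>0$ be small; the constants in $O(\varepsilon)$ below depend only on $p$. Take $\DD$ from Proposition~\ref{prop-cheb} over $\Q$, with $d=2p^2$ and $\nu=p+1$. Discard $K$ if some $\dd\in\DD$ divides $p\Delta_FR(y)$ and has $R(F)\mid p\dd$. For a given $\dd$ there are $O(2^{\omega(\dd)})$ fields $F$, each with $h_p(F)\ll\dd^{2/3}$. The primes of $\dd$ not dividing $p\Delta_F$ lie in the support of $y$. So the number of fields discarded is
\[
\ll\sum_{\dd\in\DD}(2p)^{\omega(\dd)}\dd^{2/3}\,\frac X{\dd}\,(\log X)^p\ll\frac X{\log X}.
\]

Let $(F,y)$ come from a remaining field, and let $1\ne\beta\in V$. The field $M=F(\mu_p,\sqrt[p]\beta)$ is Galois over $\Q$ of degree $2p(p-1)$, and is unramified outside $p\Delta_FR(y)$. The group $G_{M/\Q(\mu_p)}$ is dihedral of order $2p$, so it is the normal closure of the inertia group at any prime $\ell\ne p$ dividing $\Delta_F$. Thus an irreducible character of $G_{M/\Q}$ either factors through $G_{\Q(\mu_p)/\Q}$ or ramifies at all these primes. As $p\notin\DD$ for large $X$, Proposition~\ref{prop-cheb} applies to every non-trivial one.

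The inert primes are those whose Frobenius in $M$ lies above $(\tau,-1)\in G_{F(\mu_p)/\Q}$. This element acts trivially on $G_{M/F(\mu_p)}$, so exactly one of its $p$ lifts has order $2$. That lift corresponds to the inert primes at which $\beta$ is a $p$-th power. Estimating the primes below $\exp((\log X)^\varepsilon)$ trivially, we find for all $t\ge1$ that each of
\begin{equation}\label{eq-three}
\sum_{\substack{\ell\le t\\ \text{split}}}\frac{p-1}\ell,\qquad
\sum_{\substack{\ell\le t\\ \text{inert}}}\frac{p-1}\ell,\qquad
\sum_{\substack{\ell\le t\text{ inert}\\ \beta\in F_\ell^{\times p}}}\frac{p(p-1)}\ell
\end{equation}
is at most $\frac12\log\log 3t+O(\varepsilon\lambda)$. Moreover, for $t\ge Z:=\exp((\log X)^{9/10})$,
\begin{equation}\label{eq-osc}
\sum_{\ell\le t\text{ inert}}\ \sum_{0\ne\xi\in\Omega_\ell}e^{2\pi i\xi(\beta)/p}\ll t\,e^{-c\sqrt{\log t}}.
\end{equation}
Indeed, the inner sum is $p-1$ if $\beta$ is a $p$-th power at $\ell$ and $-1$ otherwise, so it defines a class function of mean zero.

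\vskip 5pt
\noindent\textbf{Step 2: the number and size of the ramified primes.}
We claim that we may assume
\begin{equation}\label{eq-typical}
n(y)\le0.55\lambda,\qquad n(z)\ge0.45\lambda,\qquad z_\ell\ne0\text{ for some }\ell>Z .
\end{equation}
By Lemma~\ref{lem-sieve}, \eqref{eq-three} and \eqref{eq-DH}, for fixed $s,t\in(0,2]$ the sum of $s^{n(y)}t^{n(z)}$ over the remaining fields is $\ll\mathcal N(\log X)^{(s+t)/2-1+O(\varepsilon)}$. Take $(s,t)=(1.1,1)$ and $(1,0.9)$. Both $0.55\log1.1-0.05$ and $0.05+0.45\log0.9$ exceed $0.002$. So the first two conditions fail for $\ll\mathcal N(\log X)^{-0.002+O(\varepsilon)}$ fields. In the same way, the number of fields for which the third fails is
\[
\ll\sum_Fh_p(F)\,Y_F\Big(\frac{\log Z}{\log 2Y_F}\Big)^{1/2}(\log X)^{O(\varepsilon)}\ll\mathcal N(\log X)^{-0.05+O(\varepsilon)}.
\]

\vskip 5pt
\noindent\textbf{Step 3: reciprocity.}
For $\alpha\in V$, let $J(\alpha)\subseteq\Sigma$ be the set of primes above which $\alpha$ has valuation prime to $p$. For $J\subseteq\Sigma$, let $W_J$ be the group of $\beta\in V$ with $J(\beta)\subseteq J$ that are $p$-th powers at the primes above $p$. The last condition defines a subgroup of bounded index, so $O(|W_J|)$ classes $\alpha$ have $J(\alpha)=J$. Also, as $\tau$ inverts $Cl_F$, the classes in $V$ with all valuations divisible by $p$ map onto $Cl_F[p]$. Hence
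\begin{equation}\label{eq-W}
\sum_{\alpha\in V}\frac1{|W_{J(\alpha)}|}\ll2^{n(y)}\qquad\text{and}\qquad|W_\emptyset|\gg h_p(F).
\end{equation}

Suppose that $\alpha\in V$ is a norm from $K$, and put $J=J(\alpha)$. Then $\theta_\q(\alpha)=0$ for every prime $\q$ of $F$. This has two consequences.
\begin{enumerate}
\item The class $\alpha$ is a $p$-th power at every prime in the support of $z$.
\item The homomorphism $\sum_\ell z_\ell:W_J\to\Z/p\Z$ is determined by $(F,y,\alpha)$.
\end{enumerate}
The first is clear. For the second, apply $\sum_\q\theta_\q(\beta)=0$ to $\beta\in W_J$. The places above $p$ and the unramified places contribute nothing. At a prime $\q$ above $\Sigma$, the restriction of $\theta_\q$ to the units is given by $y$. This determines $\theta_\q(\beta)$ if $\q$ is not above $J$. If $\q$ is above $J$, then it determines all of $\theta_\q$, because $\theta_\q(\alpha)=0$ and $\alpha$ has valuation prime to $p$.

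Now single out a component $(\ell,\xi)$ of $z$ with $\ell>Z$, and let $z'$ be the rest of $z$. Fix $F$, $y$, $\alpha$ and $z'$. Then $\ell\le t:=Y_F/(R(y)R(z'))$, and (ii) prescribes $\xi$ on $W_J$. By orthogonality on $W_J$ and \eqref{eq-osc}, the number of choices for $(\ell,\xi)$ is
\begin{equation}\label{eq-last}
\ll\Big(\frac1{|W_J|}+\rho\Big)\frac{Y_F}{R(y)R(z')(\log X)^{9/10}},\qquad\rho=\exp(-(\log X)^{1/3}).
\end{equation}

\vskip 5pt
\noindent\textbf{Step 4: summation.}
By \eqref{eq-three}, both $\sum_y1/R(y)$ and $\sum_{z'}1/R(z')$ are at most $(\log X)^{1/2+O(\varepsilon)}$.

Suppose first that $h_p(F)>\log X$. We apply \eqref{eq-last} with $\alpha=1$, which is always a norm. By \eqref{eq-W}, the number of all remaining fields containing $F$ is $\ll h_p(F)Y_F(\log X)^{-0.9+O(\varepsilon)}$.

Suppose next that $h_p(F)\le\log X$. Then $|V|\rho\ll1$ by \eqref{eq-typical}. So the first factor in \eqref{eq-last}, summed over $\alpha$, is $O(2^{0.55\lambda})$. For $\alpha\ne1$, consequence (i), \eqref{eq-typical} and \eqref{eq-three} give
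\[
\sum_{z'}\frac1{R(z')}\le p^{1-0.45\lambda}\prod_{\substack{\ell\le X\text{ inert}\\ \alpha\in F_\ell^{\times p}}}\Big(1+\frac{p(p-1)}\ell\Big)\ll3^{-0.45\lambda}(\log X)^{1/2+O(\varepsilon)}.
\]
Since $0.45\log3-0.55\log2>0.11$, the number of remaining fields containing $F$ for which some $\alpha\ne1$ is a norm is $\ll h_p(F)Y_F(\log X)^{-0.01+O(\varepsilon)}$.

We sum over $F$ using \eqref{eq-DH}, and take $\varepsilon$ sufficiently small.
\end{proof}

\section{Examples}\label{sec-ex}

\begin{exam}
Let $k=\Q$. For $100\%$ of the real cyclic fields of degree $12$ we have
\[
E_K\cong\bigoplus_{d\mid12,\ d>1}\Z[\zeta_d]
\]
as $\Z[G]$-modules, since these rings are principal ideal domains. For $100\%$ of the bicubic fields, the units are generated by those of the four cubic subfields $L_i$, and Corollary~\ref{cor-BK} gives $h_K=3^{-5}h_{L_1}h_{L_2}h_{L_3}h_{L_4}$.
\end{exam}

\begin{exam}
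Let $p$ be odd and $n\ge2$. A cyclic field of degree $p^n$ and prime conductor satisfies \eqref{M}, by the criterion of \cite[\S4]{LL} for one ramified prime. Hence it does not have split units. There are $\gg X/\log X$ such fields of conductor at most $X$. So the exceptional set in Theorem~\ref{thmA} cannot be made smaller by a power of $X$.

Now take one such field with $n=3$, and let $F$ be its subfield of degree $p^2$. By Proposition~\ref{prop-count} and the proof of Theorem~\ref{thmC} (iii), a positive proportion of the cyclic fields of degree $p^3$, ordered by discriminant, contain $F$. None of them has split units. So Theorem~\ref{thmA} fails for the ordering by discriminant, although Minkowski units remain rare.
\end{exam}

\begin{exam}
The pair $(\Q,8)$ is special. As $17\equiv73\equiv1\pmod8$, the field $F'=\Q(\sqrt{34},\sqrt{146})$ lies in a $(\Z/8\Z)^2$-extension of $\Q$. Put $F=\Q(\sqrt{34})$. The unit $\frac12(6+\sqrt{34})(12+\sqrt{146})$ of $F'$ has norm
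\[
u=-\tfrac12(6+\sqrt{34})^2=-(35+6\sqrt{34})
\]
to $F$, so \eqref{S} fails. Here $u$ is a square in $F(\mu_8)$. In any $(\Z/8\Z)^2$-extension of $\Q$, an odd prime that ramifies in the biquadratic subfield is congruent to $1$ modulo $8$. So no tamely ramified prime can obstruct a norm of this form. Whether such a unit is the norm of a unit is a question of the same kind as the negative Pell equation, and this is what Theorem~\ref{thmA} (ii) leaves open.
\end{exam}

\end{document}
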